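\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[Solitary water waves with constant vorticity]{A short construction of large-amplitude solitary water waves with constant vorticity}
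\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Haziot and Wheeler constructed global curves of solitary gravity waves with constant vorticity, in a formulation that admits overhanging profiles and interior stagnation points. We give a simpler proof of their theorem, based on one nonlocal equation posed in $H^1(\R)$. A single a priori estimate, uniform down to the critical Froude number, gives both compactness and the uniqueness of small waves. A single Sobolev inequality shows that small waves are monotone and that monotonicity persists. No Schauder theory, center manifold reduction or conjugate flow analysis is needed. The conclusion is also sharper: two of the three alternatives in their main theorem can be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Solitary water waves of large amplitude are usually found by continuation. One builds a curve of small waves near the critical speed and follows it until something degenerates. With vorticity, the surface may overhang and the flow may stagnate in the interior, and the streamline coordinates traditionally used for rotational waves exclude both phenomena. For constant vorticity, Haziot and Wheeler \cite{HW} removed this restriction by working in conformal variables.

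Their proof treats the problem as an elliptic system. It relies on the Agmon--Douglis--Nirenberg estimates, Lieberman's nonlinear regularity theory, a center manifold reduction, Serrin's edge point lemma, the nonexistence of bores, and a lower bound on the Froude number. We show that none of these is needed. We work instead with a scalar equation of Babenko type, whose nonlocal terms are integrals of differences against an explicit positive kernel. Apart from textbook facts, the only result we quote is the abstract analytic continuation theorem of \cite{CWW}, on which \cite{HW} also rests.

\subsection{Presentation of the problem}
Let $\cR=\R\times(0,d)$, with top $\Gamma=\{y=d\}$ and bottom $B=\{y=0\}$. The fluid occupies the image $\Omega$ of $\cR$ under a conformal map $Z=\xi+i\eta$ into the $(X,Y)$-plane. This map takes $B$ to the bed $\{Y=0\}$ and $\Gamma$ to the free surface $\mathcal S$. In the frame of the wave, the velocity $(U,V)$ and pressure $P$ satisfy
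\begin{subequations}\label{euler}
\begin{alignat}{2}
 U_X+V_Y=0,\quad U_Y-V_X&=\text{constant}&\qquad&\text{in }\Omega,\\
 UU_X+VU_Y=-P_X,\quad UV_X+VV_Y&=-P_Y-g&&\text{in }\Omega,\\
 U\eta_x-V\xi_x=0,\quad P&=P_{\mathrm{atm}}&&\text{on }\mathcal S,\\
 V&=0&&\text{on }Y=0.
\end{alignat}
For a solitary wave we require, as $x\to\pm\infty$ and uniformly in $y$, that
\begin{equation}
 \eta(x,d)\to d,\quad \xi(x,d)\to\pm\infty,\quad V\to0,\quad
 U\to F\sqrt{gd}\Big(1+\gamma\,\frac{Y-d}{d}\Big).
\end{equation}
\end{subequations}
Gravity $g$, the depth $d$ and the dimensionless vorticity $\gamma$ are fixed, while the Froude number $F$ varies. A solution is a \emph{symmetric monotone wave of elevation} if $\eta$ is even in $x$, $\eta>d$ on $\Gamma$, and $\eta_x(x,d)<0$ for $x>0$.

\subsection{Statement of the main results}
The main theorem of \cite{HW} is the following.

\begin{theorem}[Haziot--Wheeler]\label{thm:HW}
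Let $g,d>0$ and $\gamma<0$. There is a continuous curve $\sC$, parameterized by $s\in(0,\infty)$, of symmetric monotone waves of elevation solving \eqref{euler}, along which
\begin{equation}\label{alternatives}
 \min\Big\{\inf_\Gamma\Big(1-\frac{2}{F^2}\frac{\eta-d}{d}\Big),\ \inf_\Gamma|\nabla\eta|^2,\ \frac1F\Big\}\longrightarrow0\qquad\text{as }s\to\infty.
\end{equation}
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
Let $g,d>0$ and $\gamma<1$. There is a continuous curve $\sC$, parameterized by $s\in(0,\infty)$, of smooth symmetric monotone waves of elevation solving \eqref{euler}. For each of them, $Z$ is injective and $Z'\neq0$ on $\overline{\cR}$. The curve contains a family of waves whose amplitude tends to zero as $1/F^2\nearrow1-\gamma$, and it has a real-analytic reparameterization near each of its points. As $s\to\infty$,
\begin{enumerate}[label=\rm(\roman*)]
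\item if $\gamma\le0$, then $\displaystyle\inf_\Gamma\Big(1-\frac{2}{F^2}\frac{\eta-d}{d}\Big)\to0$, and $F$ stays bounded if $\gamma<0$;
\item if $0<\gamma<1$, then $F+\sup_\Gamma|\nabla\eta|\to\infty$.
\end{enumerate}
\end{theorem}

Continuity and analyticity hold for $F$, and for $\eta$ and the stream function in $C^n_{\mathrm b}(\overline\cR)$ for every $n$. Part (i) says that the first term in \eqref{alternatives} always tends to zero, so the waves approach stagnation at the crest. In particular it implies Theorem~\ref{thm:HW}.

With the normalization \eqref{euler}, $\gamma<0$ means that the relative current is faster at the bed than at the surface. This is usually called favorable vorticity. Overhanging waves are expected for the opposite sign, so it is worth treating both. Parts (i) and (ii) together contain all three cases of the detailed version \cite[Theorem~7.8]{HW} of Theorem~\ref{thm:HW}. That paper also proves that every wave of elevation has $1/F^2<1-\gamma$. We neither use nor reprove this separate result.

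\subsection{Historical considerations}
Small irrotational solitary waves were obtained by Friedrichs and Hyers \cite{FH} through a long-wave rescaling, and large ones by Amick and Toland \cite{AT}. For unidirectional flows with vorticity, continuation towards stagnation was carried out in \cite{W13,W15,CWW}, so the behavior in part (i) is the expected one. Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} \cite{CSV16} constructed global curves of periodic waves with constant vorticity that are allowed to overhang, and \cite{HW} is the solitary counterpart of their work. The scheme of \cite{HW}, including the center manifold and the exclusion of bores, has since been extended to electrohydrodynamic waves \cite{FZZ} and to general vorticity \cite{CWZ}. Waves that do overhang are constructed in \cite{DPMW,CH}.

Several of our ingredients are borrowed. Equation \eqref{babenko} is the whole-line form of the equation in \cite{CSV16}, which generalizes that of Babenko \cite{Bab}. Its relation to Bernoulli's condition is established by the Riemann--Hilbert argument of \cite{BDT,CSV16}. The kernel formulas for its quadratic and cubic terms appear, for periodic waves, in \cite{CSV21,HS}. The use of the vertical velocity to study monotonicity comes from \cite{CSV16,HW}, and the form it takes in Lemma~\ref{lem:v} is related to a transformation of Plotnikov \cite{Plo}. Lemma~\ref{lem:narrow} is a maximum principle for small sets in integral form, in the spirit of \cite{BN,CLO}. Our construction of small waves by the implicit function theorem follows \cite{FP,SW}. Global continuation for a scalar nonlocal solitary wave equation was carried out in \cite{TWW}, starting from a center manifold. The main new step here is Proposition~\ref{prop:apriori}, which combines a Pohozaev identity with Nash's Fourier splitting \cite{Nash}.

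\subsection{Outline of the paper}
Section~\ref{sec:form} introduces the scalar equation. In Section~\ref{sec:func} we write it in the form ``identity minus compact'', both in the original and in the long-wave variables, and deduce regularity. Section~\ref{sec:nodal} shows that monotonicity is an open and closed condition and that monotone solutions are water waves. In Section~\ref{sec:bounds} we prove that nondegenerate monotone solutions, small or large, are bounded in the long-wave variables. Section~\ref{sec:exist} constructs the local and global curves.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $H^s=H^s(\R)$, and $H^\infty=\bigcap_sH^s$. The Fourier transform is unitary, with variable $\kappa$. Constants implied by $\lesssim$ may always depend on $\gamma$. We set $\delta_tu(x)=u(x)-u(x+t)$ and often use
\begin{equation}\label{diff}
 \|\delta_tu\|_p\le|t|\,\|u'\|_p,\qquad \|\delta_tu\|_\infty\le|t|^{1/2}\|u'\|_2,\qquad
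 \|\delta_tu\|_{H^{s-3/4}}\le2|t|^{3/4}\|u\|_{H^s}.
\end{equation}

\section{Formulation}\label{sec:form}
\subsection{Conformal variables}
Measure lengths in units of $d$ and velocities in units of $F\sqrt{gd}$. Then $\cR=\R\times(0,1)$, the vorticity is $\gamma$, and gravity becomes $\alpha=1/F^2$. We fix $\gamma<1$ and take as parameter
\[
 \ep=1-\gamma-\alpha\in\cI:=(0,1-\gamma).
\]
From now on $\alpha$ is regarded as a function of $\ep$.

For $u\in\R+H^\infty$, let $\tilde u$ be the bounded harmonic function equal to $u$ on $\Gamma$ and to $0$ on $B$. Thus $\tilde1=y$, while on $H^\infty$ the extension is given by the multiplier $\sinh(\kappa y)/\sinh\kappa$. In the latter case, the derivatives of $\tilde u$ up to order $n$ are bounded by $C_n\|u\|_{H^{n+1}}$ and vanish as $|x|\to\infty$. The function $\mathcal Hu:=\tilde u_y+i\tilde u_x$ is holomorphic, is real on $B$, and equals $Ku+iu'$ on $\Gamma$. Here $K=1+L$, and $L$ has the symbol $\ell(\kappa)=\kappa\coth\kappa-1$. For all $\kappa\ne0$,
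\begin{equation}\label{symbol}
 0<\ell(\kappa)\le|\kappa|,\qquad \ell(\kappa)=\tfrac13\kappa^2+O(\kappa^4),\qquad \frac1{\ell(\kappa)}=\frac1{|\kappa|}+O(\kappa^{-2}).
\end{equation}
The partial fraction expansion $\ell(\kappa)=\sum_{n\ge1}2\kappa^2/(\kappa^2+n^2\pi^2)$ gives
\begin{equation}\label{kernel}
 Lu=\mathrm{p.v.}\!\int_\R\delta_tu\;k(t)\,dt,\qquad k(t)=\sum_{n\ge1}n\pi e^{-n\pi|t|}=\frac{\pi}{4\sinh^2(\pi t/2)}.
\end{equation}
The kernel $k$ is positive, even and strictly decreasing in $|t|$. Both $k$ and $tk'$ are $O(t^{-2})$ at the origin and decay exponentially. For $j=2,3$ we set
\[
 T_j(u)=\int_\R(\delta_tu)^j\,k(t)\,dt.
\]
Expanding the powers and using \eqref{kernel}, we find
\begin{equation}\label{commutators}
 2uKu-K(u^2)=u^2+T_2(u),\qquad 3u^2Ku-3uK(u^2)+K(u^3)=u^3+T_3(u).
\end{equation}

Our unknown is the surface elevation, an even function $w$. Given such a $w\in H^\infty$, put $h=1+w$ and $\eta=\tilde h$, and let $Z=\xi+i\eta$ be the primitive of $\mathcal Hh$ with $Z(0)=0$. Let $\zeta$ be the harmonic extension of $1-\frac\gamma2-\frac\gamma2h^2$, and set
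\[
 G=\zeta_y+i\zeta_x,\qquad \psi=\zeta+\tfrac\gamma2\eta^2 .
\]
Then $\psi=0$ on $B$ and $\psi=1-\frac\gamma2$ on $\Gamma$, while $Z'\to1$ and $G\to1-\gamma$ as $|x|\to\infty$. On $\Gamma$ we have $G=\psi_y-\gamma hZ'$ and, by \eqref{commutators},
\begin{equation}\label{psiy}
 \psi_y=1-\tfrac\gamma2+\gamma\big(hKh-\tfrac12K(h^2)\big)=1+\tfrac\gamma2\big(2w+w^2+T_2(w)\big).
\end{equation}

\subsection{The scalar equation}
We shall solve
\begin{equation}\label{babenko}
 (1-2\alpha w)Lw+\tfrac\alpha2T_2(w)-c_3T_3(w)+f(w)=0,
\end{equation}
where
\[
 f(w)=\ep w-c_2w^2-c_3w^3,\qquad c_2=\tfrac12(3\alpha+\gamma^2),\qquad c_3=\tfrac16\gamma^2 .
\]

\begin{proposition}\label{prop:euler}
If an even $w\in H^\infty$ solves \eqref{babenko}, then
\begin{equation}\label{bernoulli}
 \psi_y^2=(1-2\alpha w)|Z'|^2\qquad\text{on }\Gamma.
\end{equation}
If moreover $Z$ is injective and $Z'\neq0$ on $\overline\cR$, then $w$ yields a smooth solution of \eqref{euler}.
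\end{proposition}
\begin{proof}
On $\Gamma$, define
\[
 \Theta=(1-2\alpha w)\overline{Z'}-2\gamma h\psi_y+\gamma^2h^2Z',\qquad
 \varphi=(1-\gamma)^2-w+\alpha w^2+\tfrac{\gamma^2}3(h^3-1).
\]
Then $\Im\Theta=\varphi'$. By the first formula in \eqref{psiy},
\begin{align*}
 \Re\Theta-K\varphi&=(1-2\alpha w)Kh+K(w-\alpha w^2)-\gamma(2-\gamma)h-(1-\gamma)^2\\
 &\qquad-\tfrac{\gamma^2}3\big(3h^2Kh-3hK(h^2)+K(h^3)-1\big).
\end{align*}
By \eqref{commutators}, this is twice the left-hand side of \eqref{babenko}. Hence $\Theta=\mathcal H\varphi$ on $\Gamma$, and there
\[
 Z'\,\mathcal H\varphi-G^2=Z'\Theta-(\psi_y-\gamma hZ')^2=(1-2\alpha w)|Z'|^2-\psi_y^2 .
\]
The holomorphic function $Z'\,\mathcal H\varphi-G^2$ is therefore real on both $\Gamma$ and $B$. It tends to zero at infinity, so it vanishes identically. This proves \eqref{bernoulli}.

Under the additional hypothesis, $\Psi=\psi\circ Z^{-1}$ satisfies $\Delta\Psi=\gamma$ in $\Omega=Z(\cR)$. It is constant on the bed and on $\mathcal S$, and $|\nabla\Psi|^2=1-2\alpha(Y-1)$ on $\mathcal S$. Set
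\[
 (U,V)=(\Psi_Y,-\Psi_X),\qquad P=P_{\mathrm{atm}}+\tfrac12\big(1-|\nabla\Psi|^2\big)-\alpha(Y-1)+\gamma\big(\Psi-1+\tfrac\gamma2\big).
\]
These satisfy the equations and boundary conditions in \eqref{euler}. The conditions at infinity follow from $Z'\to1$ and $(U-iV)\circ Z=G/Z'+\gamma\eta\to1-\gamma+\gamma y$.
\end{proof}

\section{Functional analytic formulation and regularity}\label{sec:func}
\subsection{The operator equation}
Let $\cX$ be the space of even functions in $H^1$, and let
\[
 \mathcal O=\{(w,\ep)\in\cX\times\cI:\ 2\alpha w<1\text{ on }\R\}.
\]
On this open set, \eqref{babenko} is equivalent to $\sF(w,\ep):=w-(L+\ep)^{-1}\cN(w,\ep)=0$, where
\[
 \cN(w,\ep)=\frac{(c_2-2\alpha\ep)w^2-\frac\alpha2T_2(w)+c_3\big(w^3+T_3(w)\big)}{1-2\alpha w}.
\]
From now on, a \emph{solution} is a zero of $\sF$ in $\mathcal O$.

\begin{lemma}\label{lem:func}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
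\item The map $\sF\colon\mathcal O\to\cX$ is real analytic, and $\sF_w$ is Fredholm of index $0$.
\item Every solution lies in $H^\infty$. A convergent sequence, continuous curve or analytic curve of solutions in $\mathcal O$ has the same property in $H^n\times\R$ for every $n$. For solutions with $\|w\|_{H^1}$ and $\ep$ small, $\|w\|_{H^3}\lesssim\|w\|_{H^1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\ge1$. We use the standard estimate $\|uv\|_{H^r}\le C_r(\|u\|_\infty\|v\|_{H^r}+\|v\|_\infty\|u\|_{H^r})$, valid for $r\ge0$. Together with \eqref{diff}, it gives
\[
 \|\delta_tu_1\cdots\delta_tu_j\|_{H^{s-3/4}}\le C_s|t|^{\frac{j-1}2+\frac34}\,\|u_1\|_{H^s}\cdots\|u_j\|_{H^s}.
\]
For $j=2,3$ the right-hand side is integrable against $k$, so $T_j\colon H^s\to H^{s-3/4}$ is a continuous polynomial. Inversion is analytic in the Banach algebra $\R+H^s$, which acts on $H^{s-3/4}$ by multiplication. Hence $\cN$ is analytic from $\{(w,\ep)\in H^s\times\R:2\alpha w<1\}$ into $H^{s-3/4}$.

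(a) The operator $(L+\ep)^{-1}\colon L^2\to H^1$ is analytic in $\ep>0$, so $\sF$ is analytic. It remains to show that $\cN_w\colon H^1\to L^2$ is compact. Now $\cN_w\phi$ is a sum of terms $a\phi$ with $a\in L^2$, and of bounded functions times $\int(\delta_tw)^{j-1}\delta_t\phi\,k\,dt$. If $\phi_n\rightharpoonup0$ in $H^1$, then $\phi_n\to0$ pointwise and boundedly. Thus $\|a\phi_n\|_2\to0$, and $\|(\delta_tw)^{j-1}\delta_t\phi_n\|_2\to0$ for each $t$. The last norm is at most $C|t|^{(j+1)/2}$ by \eqref{diff}, and dominated convergence gives $\cN_w\phi_n\to0$ in $L^2$.

(b) Solutions are fixed points of $w\mapsto K^{-1}\big(\cN(w,\ep)+(1-\ep)w\big)$. This map is analytic in $(w,\ep)$, takes $H^s$ into $H^{s+1/4}$, and fixes $0$. Near any solution, and also near $(0,0)$, its $4n$-th iterate is therefore an analytic map from $\cX\times\R$ into $H^{n+1}$ which fixes $0$ and all solutions. The assertions follow.
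\end{proof}

\subsection{Long-wave variables}
Under the substitution
\begin{equation}\label{scaling}
 w(x)=\ep W(\sqrt\ep\,x),\qquad\text{so that}\quad \|w\|_2^2=\ep^{3/2}\|W\|_2^2,\quad \|w'\|_2^2=\ep^{5/2}\|W'\|_2^2,
\end{equation}
the map $\sF$ is conjugated to $\sG(W,\ep):=W-R_\ep\cN_\ep(W)$. Here $R_\ep$ is the multiplier with symbol $r_\ep(\kappa)=(1+\ell(\sqrt\ep\kappa)/\ep)^{-1}$, and
\[
 \cN_\ep(W)=\frac{(c_2-2\alpha\ep)W^2-\frac\alpha2T^\ep_2(W)+\ep c_3\big(W^3+T^\ep_3(W)\big)}{1-2\alpha\ep W},\qquad
 T_j^\ep(W)=\int_\R(\delta_{\sqrt\ep t}W)^jk(t)\,dt.
\]
With $r_0(\kappa)=(1+\kappa^2/3)^{-1}$, these formulas also make sense at $\ep=0$. There $\sG=0$ is the steady Korteweg--de Vries equation
\begin{equation}\label{kdv}
 \tfrac13W''=W-c_0W^2,\qquad c_0=\tfrac12(\gamma^2-3\gamma+3)>0.
\end{equation}

\begin{lemma}\label{lem:scaled}
The operator $R_\ep\colon L^2\to H^1$ is norm continuous in $\ep\in[0,1-\gamma]$. Moreover, $\sG$ and $\sG_W$ are continuous on $\{(W,\ep)\in\cX\times[0,1-\gamma):2\alpha\ep W<1\}$.
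\end{lemma}
\begin{proof}
By \eqref{symbol}, $r_\ep(\kappa)$ is jointly continuous, and
\begin{equation}\label{rep}
 r_\ep(\kappa)=\sqrt\ep\,|\kappa|^{-1}+O(\kappa^{-2})\qquad\text{for $|\kappa|\ge1$, uniformly in }\ep\in[0,1-\gamma].
\end{equation}
This proves the first claim. By \eqref{diff}, $\delta_t\colon H^1\to L^2\cap L^\infty$ is norm continuous in $t$. By dominated convergence, the multilinear maps $(H^1)^j\to L^2$ defining $T_j^\ep$ are then norm continuous in $\ep$. The second claim follows.
\end{proof}

\section{Nodal analysis}\label{sec:nodal}
Let $\sM$ be the set of solutions such that
\begin{equation}\label{monotone}
 w\not\equiv0,\qquad w'\le0\ \text{ on }(0,\infty),\qquad \psi_y\ge0\ \text{ on }\Gamma.
\end{equation}
We shall use the following substitute for the Hopf lemma. Suppose that $u\in H^1$ is odd, $u\le0$ on $(0,\infty)$, and $u$ is smooth near a point $x>0$ at which it vanishes. Then \eqref{kernel} gives
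\begin{equation}\label{hopf}
 Lu(x)=\int_0^\infty|u(z)|\big(k(x-z)-k(x+z)\big)\,dz>0\qquad\text{unless }u\equiv0.
\end{equation}
We also need a linear equation for the vertical velocity on the surface.

\begin{lemma}\label{lem:v}
Let $(w,\ep)$ be a solution with $Z'\ne0$ on $\overline\cR$. Then $\psi_y>0$ on $\Gamma$, and the odd function $v=\psi_yw'/|Z'|^2$ on $\Gamma$ satisfies
\begin{equation}\label{veq}
 (L+\ep)v=\sigma v,\qquad
 \sigma=\gamma\Big(\frac{|Z'|}q-1\Big)+\alpha\Big(\frac{\Re Z'}{q^2}-1\Big)+\Im\frac{Z''}{Z'},
\end{equation}
where $q=\sqrt{1-2\alpha w}$. The function $\sigma$ is even and belongs to $L^2$.
\end{lemma}
\begin{proof}
By \eqref{bernoulli}, $\psi_y$ has no zeros on $\Gamma$. It tends to $1$ at infinity, so $\psi_y=q|Z'|>0$. Define real functions $u,v$ on $\overline\cR$ by $u-iv=G/Z'+\gamma\eta$. Then $v$ is bounded, harmonic and zero on $B$, and the Cauchy--Riemann equations give $v_y=\gamma\eta_x-u_x$. On $\Gamma$, write $Z'=|Z'|e^{i\vartheta}$. There $u-iv=\psi_y/Z'=qe^{-i\vartheta}$, so $v$ is the function in the statement and $w'=|Z'|v/q$. Therefore
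\[
 Kv=\gamma w'-(q\cos\vartheta)'=\gamma w'+\frac{\alpha w'\cos\vartheta}{q}+\vartheta'v=(\gamma+\alpha+\sigma)v,
\]
which is \eqref{veq}. The last assertion is clear from the formula for $\sigma$.
\end{proof}

\subsection{Monotone solutions are water waves}
\begin{proposition}\label{prop:geometry}
If $(w,\ep)\in\sM$, then $w'<0$ on $(0,\infty)$, and $Z$ is injective with $Z'\neq0$ on $\overline\cR$.
\end{proposition}
\begin{proof}
By the maximum principle, $\eta\ge y$ in $\cR$ and $\eta_x<0$ in $\cR\cap\{x>0\}$. The first inequality gives $\eta_y\ge1$ on $B$. The second gives $\eta_{yy}=-\eta_{xx}\ge0$ on the axis $x=0$, so $\eta_y\ge1$ there as well. Hence $Z'=\eta_y+i\eta_x$ can vanish only at points $(\pm x_0,1)$ with $x_0>0$.

At such a point $\psi_y=0$ by \eqref{bernoulli}. As $\psi_y$ is smooth and nonnegative on $\Gamma$, it is $O((x-x_0)^2)$ there, and by \eqref{bernoulli} so is $Z'=1+Kw+iw'$. Thus $w'(x_0)=Kw'(x_0)=0$, contradicting \eqref{hopf}. So $Z'\ne0$ on $\overline\cR$, and Lemma~\ref{lem:v} applies. A zero $x_0>0$ of $w'$ would now give $v(x_0)=Lv(x_0)=0$, again contradicting \eqref{hopf}.

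It remains to prove injectivity. We have $\xi_x=\eta_y\ge1$ on $B$, and $\xi_y=-\eta_x\ge0$ for $x\ge0$. Hence $\xi\ge x$ for $x\ge0$. Since $\xi$ is odd in $x$, it suffices to show that $Z$ is injective on the convex set $\overline\cR\cap\{x\ge0\}$. A difference quotient of $Z$ there is the mean of $Z'$ over a segment. This mean has positive real part if the segment lies in $B$ or in the axis, and negative imaginary part otherwise. In either case it is nonzero.
\end{proof}

\subsection{Open and closed conditions}
The next lemma says that monotonicity cannot fail by a small amount. The power of $\ep$ in it matches the scaling \eqref{scaling}, so it will also apply to small waves.

\begin{lemma}\label{lem:narrow}
Let $(w,\ep)$ be a solution with $Z'\neq0$ on $\overline\cR$, and let $J=\{x>0:w'(x)>0\}$. If $J$ is nonempty, then $\|\sigma\|_{L^2(J)}\ge c\,\ep^{3/4}$, where $c>0$ depends only on $\gamma$.
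\end{lemma}
\begin{proof}
Let $\phi$ equal $v$ on $J\cup(-J)$ and $0$ elsewhere. Then $\phi\in H^1$ is odd, and positive on $J$. The function $v-\phi$ is nonpositive on $(0,\infty)$ and vanishes on the open set $J$, so $\int\phi\,L(v-\phi)\,dx\ge0$ by \eqref{hopf}. Multiplying \eqref{veq} by $\phi$, we obtain
\[
 0<Q:=\int(\ell+\ep)|\hat\phi|^2\,d\kappa\le\int\sigma\phi^2\,dx\le\sqrt2\,\|\sigma\|_{L^2(J)}\|\phi\|_4^2 .
\]
On the other hand, the Hausdorff--Young and H\"older inequalities and \eqref{rep} give
\[
 \|\phi\|_4^2\lesssim\|\hat\phi\|_{4/3}^2\le\|(\ell+\ep)^{-1}\|_2\,Q=\ep^{-3/4}\|r_\ep\|_2\,Q\lesssim\ep^{-3/4}Q.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:clopen}
The set $\sM$ is open and closed in the set of solutions with $w\not\equiv0$.
\end{proposition}
\begin{proof}
Let $(w_n,\ep_n)\to(w,\ep)$ be such solutions. By Lemma~\ref{lem:func}(b), the convergence holds in every Sobolev space. The weak inequalities in \eqref{monotone} pass to the limit, so $\sM$ is closed.

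Now suppose that $(w,\ep)\in\sM$. By Proposition~\ref{prop:geometry}, $\inf_{\overline\cR}|Z'|>0$. Hence $Z_n'\neq0$ on $\overline\cR$ for large $n$, and $\sigma_n\to\sigma$ in $L^2$. Since $w'<0$ on $(0,\infty)$, each $x>0$ lies in only finitely many of the sets $J_n$, so $\|\sigma_n\|_{L^2(J_n)}\to0$. By Lemmas~\ref{lem:v} and~\ref{lem:narrow}, $(w_n,\ep_n)\in\sM$ for large $n$.
\end{proof}

\section{Uniform bounds and compactness}\label{sec:bounds}
For $\theta>0$, let
\[
 \sM_\theta=\{(w,\ep)\in\sM:\ \alpha\ge\theta,\ \ 1-2\alpha w(0)\ge\theta,\ \ \|w'\|_2\le1/\theta\}.
\]
Note that no lower bound on $\ep$ is imposed. In this section constants may depend on $\theta$.

\begin{proposition}\label{prop:apriori}
On $\sM_\theta$ we have $\|w\|_2^2\lesssim\ep^{3/2}$ and $\|w'\|_2^2\lesssim\ep^{5/2}$. That is, $\|W\|_{H^1}\lesssim1$.
\end{proposition}
\begin{proof}
Put $M=w(0)$ and $N=\|w'\|_2$. Then $0\le w\le M\lesssim1$, $N\lesssim1$ and $c_2\ge\theta$. Monotonicity gives $\|w'\|_1=2M$. Writing $a=w(x)$ and $b=w(z)$, equation \eqref{babenko} reads
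\begin{equation}\label{variational}
 \mathrm{p.v.}\!\int E_a(a,b)\,k(x-z)\,dz+f(w(x))=0,\qquad
 E=\tfrac12\big(1-\alpha(a+b)\big)(a-b)^2-\tfrac{c_3}4(a-b)^4 .
\end{equation}
Here $E$ is symmetric and $|E|\lesssim(a-b)^2$. Also $E_a=A(a-b)-\frac\alpha2(a-b)^2$, where $A=1-\alpha(a+b)-c_3(a-b)^2$ is symmetric and bounded. Multiplying \eqref{variational} by $\chi\in H^1$ and symmetrizing in $x$ and $z$, we get
\begin{equation}\label{weak}
 \int\chi f(w)\,dx=\frac12\iint\Big[\alpha\chi(x)(a-b)^2-A\,(a-b)\big(\chi(x)-\chi(z)\big)\Big]k(x-z)\,dx\,dz .
\end{equation}

\emph{Step 1: a Pohozaev identity.} Taking $\chi=w$ in \eqref{weak} and using \eqref{diff} gives $|\int wf(w)\,dx|\lesssim N^2$. Next, let $\Pi$ be the primitive of $f$ with $\Pi(0)=0$. Multiply \eqref{variational} by $\chi w'$, where now $\chi\in C_c^\infty$. Symmetrizing and integrating by parts, we find
\begin{align*}
 \int\chi'\,\Pi(w)\,dx&=\frac12\iint k(x-z)\big(\chi(x)\partial_x+\chi(z)\partial_z\big)E\big(w(x),w(z)\big)\,dx\,dz\\
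 &=-\frac12\iint E\,\Big[\big(\chi'(x)+\chi'(z)\big)k(x-z)+\big(\chi(x)-\chi(z)\big)k'(x-z)\Big]dx\,dz .
\end{align*}
To justify this, integrate over $|x-z|>\rho$; the boundary terms are $O(\rho)$. By \eqref{diff}, the last integral is bounded by a multiple of $\|\chi'\|_\infty N^2\int t^2(k+|tk'|)\,dt$. Letting $\chi'\to1$ pointwise and boundedly, we obtain $|\int\Pi(w)\,dx|\lesssim N^2$. Since $3\Pi-wf\ge\frac12\ep w^2$ and $2\Pi-wf\ge\frac13c_2w^3$, it follows that
\begin{equation}\label{step1}
 \ep\int w^2\,dx+\int w^3\,dx\lesssim N^2 .
\end{equation}

\emph{Step 2: a bound on $N$.} By \eqref{step1}, $\|f(w)\|_2^2\lesssim(\ep+M)N^2$. By \eqref{diff}, $\|\delta_tw\|_\infty\le(MN)^{1/2}|t|^{1/4}$ and $\|\delta_tw\|_2\le N|t|$, so $\|T_j(w)\|_2^2\lesssim MN^2$. Equation \eqref{babenko} therefore gives $\|Lw\|_2^2\lesssim(\ep+M)N^2$.

Let $0<\rho\le1$. For $|\kappa|\le\rho$ we use $|\kappa\hat w|\le\|w'\|_1/\sqrt{2\pi}\le M$. For $|\kappa|\ge\rho$ we use $|\kappa|\lesssim\ell(\kappa)/\rho$, which follows from \eqref{symbol}. Plancherel's theorem yields
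\[
 N^2\le2\rho M^2+C\rho^{-2}(\ep+M)N^2 .
\]
If $2C(\ep+M)\le1$, we choose $\rho^2=2C(\ep+M)$ and conclude that
\begin{equation}\label{step2}
 N^2\lesssim(\ep+M)^{5/2}.
\end{equation}
Otherwise \eqref{step2} holds because $N\lesssim1$.

\emph{Step 3: a bound on $M$.} Take $\chi=e^{-\sqrt\ep|x|}$ in \eqref{weak}. The first term on the right is nonnegative. The second is $O(\sqrt\ep M)$, because $\|\delta_tw\|_1\le2M|t|$ and $|\delta_t\chi|\le\sqrt\ep|t|$. Hence
\[
 c_2\int\chi w^2\,dx\le\ep\int\chi w\,dx+C\sqrt\ep\,M\lesssim\sqrt\ep\,M .
\]
Suppose that $M\ge\ep$. By \eqref{step2}, $w(x)\ge M-N|x|^{1/2}\ge M/2$ on an interval $|x|\le cM^{-1/2}$, where $0<c\le1$ depends only on $\gamma$ and $\theta$. On this interval $\chi\ge e^{-1}$, so $M^{3/2}\lesssim\sqrt\ep\,M$. Thus $M\lesssim\ep$ in every case. Now \eqref{step2} gives $N^2\lesssim\ep^{5/2}$, and \eqref{step1} gives $\|w\|_2^2\lesssim\ep^{3/2}$.
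\end{proof}

\begin{proposition}[Compactness]\label{prop:compact}
Every sequence in $\sM_\theta$ has a subsequence along which $\ep_n\to\ep\in[0,1-\gamma)$ and $W_n\to W$ in $\cX$, where $W\not\equiv0$, $2\alpha\ep W<1$ and $\sG(W,\ep)=0$.
\end{proposition}
\begin{proof}
The $W_n$ are bounded in $H^1$, even, and decreasing in $|x|$, so $0\le W_n(x)\lesssim\min(1,|x|^{-1/2})$. Along a subsequence, $\ep_n\to\ep\le1-\gamma-\theta$ and $W_n\to W\in\cX$ locally uniformly. By the pointwise bound, $W_n\to W$ in $L^4\cap L^\infty$. For each $t$ and $j=2,3$, the function $(\delta_{\sqrt{\ep_n}t}W_n)^j$ then converges in $L^2$ to $(\delta_{\sqrt\ep t}W)^j$, and its norm is $O(|t|^{(j+1)/2})$. The denominators $1-2\alpha_n\ep_nW_n$ are at least $\theta$. By dominated convergence, $\cN_{\ep_n}(W_n)\to\cN_\ep(W)$ in $L^2$. Lemma~\ref{lem:scaled} now gives
\[
 W_n=R_{\ep_n}\cN_{\ep_n}(W_n)\to R_\ep\cN_\ep(W)\qquad\text{in }H^1,
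\]
and this limit must be $W$. Finally, $\sG(0,\cdot)=0$ and $\sG_W(0,\ep)$ is the identity. By the implicit function theorem, all zeros of $\sG$ near $(0,\ep)$ are trivial, so $W\not\equiv0$.
\end{proof}

\section{Existence results}\label{sec:exist}
\subsection{Small-amplitude theory}
Solutions of \eqref{kdv} in $H^1$ satisfy $\frac16(W')^2=\frac12W^2-\frac13c_0W^3$. An even one therefore has $W(0)\in\{0,3/(2c_0)\}$, and the only nonzero solution in $\cX$ is
\[
 W^0(x)=\frac{3}{2c_0}\sech^2\Big(\frac{\sqrt3}2x\Big).
\]

\begin{theorem}\label{thm:small}
There is a continuous curve of solutions $\sC_\loc=\{(w^\ep,\ep):0<\ep<\ep_*\}$ whose rescalings $W^\ep$ tend to $W^0$ in $\cX$ as $\ep\to0$. It has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item \textup{(Invertibility)} $\sF_w$ is invertible along $\sC_\loc$.
\item \textup{(Uniqueness)} Any sequence in $\sM_\theta$ with $\ep_n\to0$ eventually lies on $\sC_\loc$.
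\item \textup{(Monotonicity)} $\sC_\loc\subset\sM$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $\sG_W(W^0,0)\phi=\phi-2c_0R_0(W^0\phi)$ is a compact perturbation of the identity. An element $\phi$ of its kernel solves $\frac13\phi''=\phi-2c_0W^0\phi$, and so does $(W^0)'$. Their Wronskian is constant and vanishes at infinity, so the even function $\phi$ is a multiple of the odd function $(W^0)'$. Thus $\phi=0$, and $\sG_W(W^0,0)$ is invertible. By Lemma~\ref{lem:scaled} and the implicit function theorem, the zeros of $\sG$ near $(W^0,0)$ form a continuous curve $(W^\ep,\ep)$ along which $\sG_W$ is invertible. This gives $\sC_\loc$ and (i).

For a sequence as in (ii), Proposition~\ref{prop:compact} shows that $W_n\to W^0$. Hence $W_n=W^{\ep_n}$ for large $n$.

To prove (iii), write $w=w^\ep$. By \eqref{scaling} and Lemma~\ref{lem:func}(b), $\|w'\|_2\lesssim\ep^{5/4}$ and $\|w\|_{H^3}\lesssim\ep^{3/4}$. Hence $\|w''\|_2^2\le\|w'\|_2\|w'''\|_2\lesssim\ep^2$, and $Z'$ is uniformly close to $1$ on $\overline\cR$ for small $\ep$. On $\Gamma$ we have $Z'-1=w+Lw+iw'$, so \eqref{veq} gives
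\[
 |\sigma|\lesssim|w|+|w'|+|w''|+|Lw|+|Lw'|.
\]
As $\ell(\kappa)\le|\kappa|$, the last four terms are $O(\ep)$ in $L^2$. With $J$ as in Lemma~\ref{lem:narrow}, it follows that
\[
 \ep^{-3/4}\|\sigma\|_{L^2(J)}\lesssim\|W^\ep\|_{L^2(\sqrt\ep J)}+\ep^{1/4},\qquad \sqrt\ep J=\{x>0:(W^\ep)'(x)>0\}.
\]
Since $W^\ep\to W^0$ in $H^1$ and $(W^0)'<0$ on $(0,\infty)$, the part of $\sqrt\ep J$ in any bounded interval has measure tending to zero. So the right-hand side tends to zero. After shrinking $\ep_*$, Lemmas~\ref{lem:v} and~\ref{lem:narrow} give $\psi_y>0$ and $J=\emptyset$.
\end{proof}

\subsection{Global continuation}
We use the following form of the analytic theory of Dancer \cite{Dan} and Buffoni and Toland \cite{BT}.

\begin{theorem}[{\cite[Theorem~6.1]{CWW}}]\label{thm:abstract}
Let $\cX,\mathcal Y$ be Banach spaces, let $\cU\subset\cX$ be open with $0\in\partial\cU$, and let $\cI=(0,\ep_1)$ be a bounded interval. Let $\mathcal F\colon\cU\times\cI\to\mathcal Y$ be real analytic, with $\mathcal F_u$ Fredholm of index $0$. Suppose that $\{(u^\ep,\ep):0<\ep<\ep_*\}$ is a continuous curve of zeros of $\mathcal F$ along which $\mathcal F_u$ is invertible, and that $u^\ep\to0$ as $\ep\to0$. Then this local curve is contained in a continuous curve $\{(u(s),\ep(s)):0<s<\infty\}\subset\cU\times\cI$ of zeros with the following properties.
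\begin{enumerate}[label=\rm(\alph*)]
\item Let $\Lambda(s)=\|u(s)\|_\cX+1/\dist(u(s),\partial\cU)+1/\dist(\ep(s),\partial\cI)$. Either $\Lambda(s)\to\infty$ as $s\to\infty$, or there is a sequence $s_n\to\infty$ such that $\Lambda(s_n)$ is bounded and $u(s_n)$ has no convergent subsequence.
\item Near each of its points, the curve has a real-analytic reparameterization.
\item For $s$ sufficiently large, $(u(s),\ep(s))$ does not lie on the local curve.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:global}
The curve $\sC_\loc$ is contained in a continuous curve $\sC=\{(w(s),\ep(s)):0<s<\infty\}\subset\sM$, which has a real-analytic reparameterization near each point. For every $\theta>0$, we have $(w(s),\ep(s))\notin\sM_\theta$ for all sufficiently large $s$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:abstract} with
\[
 u=2\alpha w,\qquad \cU=\{u\in\cX\setminus\{0\}:u<1\text{ on }\R\},\qquad \mathcal F(u,\ep)=\sF\big(u/(2\alpha),\ep\big).
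\]
The hypotheses hold by Lemma~\ref{lem:func}(a) and Theorem~\ref{thm:small}. The resulting curve $\sC$ consists of solutions with $w\not\equiv0$, is connected, and meets $\sM$. By Proposition~\ref{prop:clopen}, it lies in $\sM$.

Consider any sequence $s_n\to\infty$ with $(w(s_n),\ep(s_n))\in\sM_\theta$. By (c) and Theorem~\ref{thm:small}(ii), $\ep(s_n)$ is bounded away from $0$. By Proposition~\ref{prop:compact}, a subsequence of $(u(s_n),\ep(s_n))$ then converges to a point of $\cU\times\cI$.

A bound on $\Lambda(s_n)$ places the sequence in some $\sM_\theta$. Indeed, $\alpha\ge\dist(\ep,\partial\cI)$, and $1-u(0)\gtrsim\dist(u,\partial\cU)$ because $u+(1-u(0))e^{-|x|}\notin\cU$. The previous paragraph therefore rules out the second alternative in (a), and $\Lambda(s)\to\infty$. But then no sequence $(u(s_n),\ep(s_n))$ with $s_n\to\infty$ can converge in $\cU\times\cI$. By the same paragraph, $\sC$ eventually leaves each $\sM_\theta$.
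\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:HW}]
By Propositions~\ref{prop:euler} and~\ref{prop:geometry}, the points of the curve $\sC$ in Theorem~\ref{thm:global} are smooth symmetric monotone waves of elevation solving \eqref{euler}, with $Z$ injective and $Z'\ne0$ on $\overline\cR$. Continuity and analyticity in $C^n_{\mathrm b}(\overline\cR)$ follow from Lemma~\ref{lem:func}(b). The small waves are those on $\sC_\loc$.

It remains to identify the behavior as $s\to\infty$. Put
\[
 M=w(0),\qquad \beta=1-2\alpha M=\inf_\Gamma(1-2\alpha w),\qquad D=\sup_\Gamma|Z'|=\sup_\Gamma|\nabla\eta|.
\]
Since $\|w'\|_2^2\le2MD\le D/\alpha$, Theorem~\ref{thm:global} implies that
\begin{equation}\label{limit}
 \min\{\alpha,\ \beta,\ 1/D\}\longrightarrow0\qquad\text{as }s\to\infty.
\end{equation}

If $\gamma>0$, then $\psi_y\ge1$ on $\Gamma$ by \eqref{psiy}, and so $\beta\ge D^{-2}$ by \eqref{bernoulli}. Hence \eqref{limit} gives $\min\{\alpha,1/D\}\to0$, which is (ii).

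If $\gamma\le0$, then \eqref{psiy} gives $0<\psi_y\le1-|\gamma|w$ on $\Gamma$, and so $1/D\ge\sqrt\beta$ by \eqref{bernoulli}. At the crest, $Lw\ge0$ by \eqref{kernel}, so $Z'=1+Kw\ge1+M$ there. Now \eqref{bernoulli} gives $\beta\le(1+M)^{-2}$. Consequently $2\alpha M=1-\beta\ge M/(1+M)$, and
\[
 2\alpha\ge\frac1{1+M}\ge\sqrt\beta .
\]
Hence \eqref{limit} forces $\beta\to0$. If $\gamma<0$, then also $M<1/|\gamma|$, so $F^2=1/\alpha<2+2/|\gamma|$. In dimensional variables, $\beta$ is the first term in \eqref{alternatives}. This proves (i), and with it Theorem~\ref{thm:HW}.
\end{proof}

\end{document}
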